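\documentclass{amsart}
\usepackage{amssymb}

\title[A convex order form of the Sonine formula]{A Convex Order Form of the Sonine Formula for All Finite Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\End}{End}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\fa{\mathfrak{a}}

\begin{document}

\begin{abstract}
The Bessel function of a finite reflection group is the Laplace transform of a probability measure which depends on a multiplicity $k$. It was long conjectured that the Bessel functions of a larger multiplicity are mixtures of those of a smaller one (a Sonine formula), but R\"osler and Voit disproved this. We consider the weaker statement that the measures decrease in convex order. We prove it for every finite reflection group along every ray $k\mapsto ck$. This decides the comparison completely when all reflections are conjugate. We also prove an opposite comparison after an explicit dilation, and we show that in type $B$ the restriction to rays cannot simply be dropped. The proofs group folded paths according to their average direction.
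\end{abstract}

\maketitle

\section{Introduction}

Dunkl operators \cite{dunddo} are commuting deformations of the directional derivatives. They are attached to a finite reflection group $W$ and a multiplicity function $k$ on its roots. Their joint eigenfunction is the Dunkl kernel $E_k$, whose average over $W$ is the Bessel function $J_k$ \cite{dunikr,opddob}. For special values of $k$, the function $J_k$ is a spherical function of a Cartan motion group \cite{jeupwt}. For instance, the symmetric group with $k=1/2,1,2$ gives the Harish-Chandra--Itzykson--Zuber integrals over the orthogonal, unitary, and symplectic groups. R\"osler \cite{rospdi} proved that, for all $k\ge0$, both $E_k$ and $J_k$ are Laplace transforms of probability measures. We refer to \cite{ravdtc} for a recent survey.

A basic problem is to compare these objects for two multiplicities. In rank one, Sonine's integral writes a Bessel function of larger index as a mixture of Bessel functions of smaller index. A long-standing conjecture predicted the same for every $W$ whenever $k'\ge k\ge 0$; see the introduction of \cite{ravsfi}. R\"osler and Voit \cite{ravsfi} disproved it in type $B$, and they later obtained positive results for certain pairs of multiplicities in that type \cite{ravpib}. This left open which comparison, if any, is valid for all reflection groups. The majorization inequalities of McSwiggen and Novak \cite{manmsf}, and of McSwiggen and Sahi \cite{masmil}, address a different question, since they keep the multiplicity fixed.

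A Sonine formula forces the two representing measures to be comparable in convex order (Proposition \ref{sonine}). The closest earlier result of this kind that we know is due to Letac and Piccioni \cite{lapdcc}. They showed that the mean of a Dirichlet process decreases in convex order as its concentration parameter grows. This covers the symmetric group when the argument of $J_k$ is a multiple of a coordinate vector.

In this paper we prove the convex order comparison for all finite reflection groups, all arguments, and all proportional multiplicities. In particular, it holds for all $k'\ge k\ge 0$ in types $A$, $D$, $E$, $H$, and for the dihedral groups $I_2(m)$ with $m$ odd. It holds even for pairs which admit no Sonine formula. As a consequence, $J_{ck}(x,\xi)$ decreases in $c$ for all real $x$ and $\xi$. We also prove a bound in the opposite direction, for the non-symmetric kernel and for multiplicities that need not be proportional. Finally, we show that in type $B_n$ the convex order comparison can fail when only one of the two multiplicities is increased.

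Our result is weaker than a Sonine formula, and we do not determine the pairs for which such a formula exists. When there are two classes of reflections, we also do not classify all comparable pairs. The trigonometric (Heckman--Opdam) case is not treated.

The main tool is a formula for $E_k$ as an average over folded paths. It is a continuous counterpart of the formulas of Sahi \cite{sahnfw} and of Ram and Yip \cite{raycfm}, and its moment version is close to the series in \cite{maydio,ddydka}. The comparison itself uses two classical ideas. One is the self-decomposability of the exponential distribution \cite{galfoa}. The other is Jensen's inequality for an average of identically distributed variables, a standard device in the study of convex order \cite{hprpam}.

\section{The comparison theorem}\label{secmain}

Let $\fa$ be a Euclidean space of dimension $n$. Let $R\subset\fa$ be a nonempty reduced root system, not necessarily crystallographic, with positive roots $R_+$, reflections $s_\alpha$, and reflection group $W$. We call $W$ \emph{irreducible} if it acts irreducibly on $\fa$. A \emph{multiplicity} is a $W$-invariant function $k\colon R\to[0,\infty)$, and we set
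\[\gamma_k:=\sum_{\alpha\in R_+}k_\alpha\,.\]
The definitions of $E_k$ and $J_k$ are recalled in Section \ref{secback}. For $x\in\fa$, let $\mu_x^k$ and $m_x^k$ be the probability measures on $\fa$ determined by
\begin{equation}\label{defmeas}
E_k(x,\xi)=\int e^{\langle y,\xi\rangle}\,d\mu_x^k(y)\,,\qquad J_k(x,\xi)=\int e^{\langle y,\xi\rangle}\,d m_x^k(y)\qquad(\xi\in\fa)\,.
\end{equation}
Given compactly supported probability measures $\mu,\mu'$ on a finite-dimensional real vector space, we write $\mu\preceq\mu'$ if $\int f\,d\mu\le\int f\,d\mu'$ for every convex function $f$. This is the \emph{convex order}.

The following statement is a consequence of Theorem \ref{matrix} below.

\begin{theorem}\label{main} Let $x\in\fa$.

{\rm (1)} For every multiplicity $k$ and every real $c\ge1$, we have
\[m_x^{ck}\preceq m_x^k\preceq m_x^0\,.\]

{\rm (2)} Assume that $W$ is irreducible. Let $k,k'$ be multiplicities such that
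\begin{equation}\label{cond}
\frac{k_\alpha}{n+2\gamma_k}\le\frac{k'_\alpha}{n+2\gamma_{k'}}\quad\mbox{for all $\alpha\in R$}\,,\qquad\mbox{and let}\quad a:=\frac{n+2\gamma_k}{n+2\gamma_{k'}}\,.
\end{equation}
Then $\mu_{ax}^k\preceq\mu_x^{k'}$ and $m_{ax}^k\preceq m_x^{k'}$.
\end{theorem}

Condition (\ref{cond}) holds when $k'=ck$ with $c\ge1$. In that case the theorem bounds $m_x^{ck}$ from both sides. Exponential test functions give the following inequalities; the strictness is proved in Section \ref{part2}.

\begin{corollary}\label{bessel}
Assume that $W$ is irreducible. Let $k\ne0$, let $c>1$, and set $a:=(n+2\gamma_k)/(n+2c\gamma_k)$. For all nonzero $x,\xi\in\fa$, we have
\[J_k(ax,\xi)\le J_{ck}(x,\xi)<J_k(x,\xi)\,,\qquad E_k(ax,\xi)\le E_{ck}(x,\xi)\,.\]
\end{corollary}

When all reflections are conjugate, a multiplicity is a single number, and the comparison problem has a complete answer.

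\begin{corollary}\label{oneclass}
Assume that $W$ is irreducible and has one conjugacy class of reflections, and let $x\ne0$. Then $m_x^{k'}\preceq m_x^k$ if and only if $k'\ge k$.
\end{corollary}

\begin{example}{\rm
Let $W=S_N$ act on $\R^N$, and identify $x$ with a diagonal matrix. For $k=1/2,1,2$, the measure $m_x^k$ is the law of the diagonal of $UxU^*$, where $U$ is Haar distributed in $O(N)$, $U(N)$, $Sp(N)$, respectively \cite{jeupwt}. Denote these random diagonals by $d_{\R}$, $d_{\mathbb C}$, $d_{\mathbb H}$. Theorem \ref{main} (1) gives
\[\E f(d_{\mathbb H})\le \E f(d_{\mathbb C})\le \E f(d_{\R})\le\frac1{N!}\sum_{w\in S_N}f(wx)\]
for every convex $f$. It also interpolates this chain monotonically through all real values of $k$.}
\end{example}

\section{Background}\label{secback}

\subsection{The Dunkl kernel}

The Dunkl operator in the direction $\eta\in\fa$ is
\[T_\eta F(y):=\partial_\eta F(y)+\sum_{\alpha\in R_+}k_\alpha\langle\alpha,\eta\rangle\,\frac{F(y)-F(s_\alpha y)}{\langle\alpha,y\rangle}\,.\]
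We need only one fact about these operators.

\begin{theorem}\cite{dunikr,opddob}\label{kernel}
For every multiplicity $k$ and every $\xi\in\fa$, there is a unique real analytic function $F=E_k(\,\cdot\,,\xi)$ on $\fa$ such that $F(0)=1$ and $T_\eta F=\langle\eta,\xi\rangle F$ for all $\eta\in\fa$.
\end{theorem}

The Bessel function is $J_k(x,\xi):=|W|^{-1}\sum_{w\in W}E_k(wx,\xi)$. Evaluating the eigenvalue equation at $y$ in the direction $\eta=y$, we obtain
\begin{equation}\label{euler}
\langle y,\nabla F(y)\rangle+\sum_{\alpha\in R_+}k_\alpha\bigl(F(y)-F(s_\alpha y)\bigr)=\langle y,\xi\rangle F(y)\,.
\end{equation}
This holds off the reflecting hyperplanes, and hence everywhere by continuity.

\subsection{Convex order}

For bounded random vectors $X,Y$, we write $X\preceq Y$ if their laws are so ordered. The relation is preserved by linear maps. If $X=\E[\,Y\mid\mathcal G\,]$ for some $\sigma$-algebra $\mathcal G$, then $X\preceq Y$ by Jensen's inequality. Comparable measures have the same mean, since a linear function and its negative are both convex.

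\section{Folded paths and their average directions}\label{secpaths}

Let $(g_u)_{u\ge0}$ be the right-continuous Markov chain on $W$ with $g_0=1$ which jumps from $w$ to $ws_\alpha$ at rate $k_\alpha$, for each $\alpha\in R_+$. We call it the \emph{$k$-walk}. We will use three immediate properties.
\begin{enumerate}
\item[(W1)] For fixed $v\ge 0$, the process $(g_v^{-1}g_{v+u})_{u\ge0}$ is a $k$-walk independent of $(g_u)_{u\le v}$.
\item[(W2)] For $c>0$, the process $(g_{cu})_{u\ge0}$ is a $ck$-walk.
\item[(W3)] For $w\in W$, the process $(wg_uw^{-1})_{u\ge0}$ is a $k$-walk, because $k$ is $W$-invariant.
\end{enumerate}

Given $x\in\fa$, the curve $v\mapsto\int_0^v e^{-u}g_ux\,du$ is a broken line of length $|x|$. It is obtained by folding the segment from $0$ to $x$ at the jump times of the walk. We group these folded paths according to the following operator, which determines their endpoints for all $x$ at once.

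\begin{definition}
The \emph{average direction} of the $k$-walk is the random operator
\[A_k:=\int_0^\infty e^{-u}g_u\,du\ \in\ \conv(W)\subset\End(\fa)\,.\]
\end{definition}

From now on, $h$ denotes a uniformly distributed element of $W$ which is independent of all walks under consideration.

\begin{theorem}\label{matrix}
{\rm (1)} For every $x\in\fa$, the law of $A_kx$ is $\mu_x^k$, and the law of $hA_kx$ is $m_x^k$.

{\rm (2)} For every $c\ge1$, we have $hA_{ck}\preceq hA_k\preceq h$ as random elements of $\End(\fa)$.

{\rm (3)} If $W$ is irreducible and $k,k',a$ are as in {\rm (\ref{cond})}, then $aA_k\preceq A_{k'}$.
\end{theorem}

\begin{proof}
We prove part (1) here. Fix $x,\xi\in\fa$, let $F=E_k(\,\cdot\,,\xi)$, and define
\[\phi(u,w):=F(e^{-u}wx)\,,\qquad b(u,w):=e^{-u}\langle wx,\xi\rangle\,.\]
Note that $ws_\alpha=s_{w\alpha}w$ and $k_{w\alpha}=k_\alpha$. Therefore (\ref{euler}) at the point $y=e^{-u}wx$ reads
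\[\partial_u\phi(u,w)+\sum_{\alpha\in R_+}k_\alpha\bigl(\phi(u,ws_\alpha)-\phi(u,w)\bigr)=-b(u,w)\,\phi(u,w)\,.\]
By Dynkin's formula for a finite Markov chain, the process
\[N_u:=\phi(u,g_u)+\int_0^u b(v,g_v)\,\phi(v,g_v)\,dv\]
is a martingale. Let $I_u:=\int_0^ub(v,g_v)\,dv$. This process is continuous, of finite variation, and bounded by $|x||\xi|$. The product rule gives $d\bigl(e^{I_u}\phi(u,g_u)\bigr)=e^{I_u}dN_u$, so $e^{I_u}\phi(u,g_u)$ is a bounded martingale. Its initial value is $F(x)$. As $u\to\infty$, it tends to $e^{\langle A_kx,\xi\rangle}F(0)$. Hence
\[E_k(x,\xi)=\E\,e^{\langle A_kx,\xi\rangle}\,.\]
A compactly supported measure is determined by its Laplace transform, so $A_kx$ has law $\mu_x^k$. (This argument also recovers R\"osler's theorem that the measures in (\ref{defmeas}) exist.)

By (W3), the operators $A_kw$ and $wA_k$ have the same law. Averaging over $w\in W$ shows that $hA_kx$ has law $m_x^k$.

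Parts (2) and (3) are proved in Sections \ref{part2} and \ref{part3}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
Apply the linear map $A\mapsto Ax$ to Theorem \ref{matrix} (2) and (3). This gives part (1) and the first relation in part (2). For the second relation, average the first one over the orbit $Wx$.
\end{proof}

\begin{lemma}\label{moments}
Assume that $W$ is irreducible, and let $\kappa:=2\gamma_k/n$. Then
\[\E\,g_u=e^{-\kappa u}\,{\rm Id}\,,\qquad \E\,A_k=\frac{n}{n+2\gamma_k}\,{\rm Id}\,,\qquad \E\,|A_kx|^2=\frac{n}{n+2\gamma_k}\,|x|^2\,.\]
\end{lemma}

\begin{proof}
The operator $\sum_{\alpha\in R_+}k_\alpha(s_\alpha-{\rm Id})$ is symmetric and commutes with $W$, so it is a scalar. Its trace is $-2\gamma_k$, so this scalar is $-\kappa$. Thus $\frac{d}{du}\E\,g_u=-\kappa\,\E\,g_u$, which gives the first two formulas. By (W1), we have $\E\langle g_ux,g_{u+v}x\rangle=e^{-\kappa v}|x|^2$. Hence
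\[\E\,|A_kx|^2=2|x|^2\int_0^\infty\!\!\int_0^\infty e^{-2u}e^{-(1+\kappa)v}\,dv\,du=\frac{|x|^2}{1+\kappa}\,.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{oneclass}}]
If $k'\ge k$, then either $k=0$ or $k'=ck$ with $c\ge1$, and Theorem \ref{main} (1) applies. Conversely, testing $m_x^{k'}\preceq m_x^k$ on $|y|^2$ gives $\gamma_{k'}\ge\gamma_k$, by Lemma \ref{moments}.
\end{proof}

We now relate the convex order to Sonine formulas. We say that $(k,k')$ \emph{has a Sonine formula at $x$} if there is a probability measure $\sigma$ on $\fa$ such that
\begin{equation}\label{sonf}
J_{k'}(x,\xi)=\int J_k(z,\xi)\,d\sigma(z)\qquad\mbox{for all $\xi\in\fa$}\,.
\end{equation}

\begin{proposition}\label{sonine}
If {\rm (\ref{sonf})} holds, then $\sigma$ is supported in $\conv(Wx)$, and $m_x^{k'}\preceq m_x^k$.
\end{proposition}

\begin{proof}
By uniqueness of Laplace transforms, we have $m_x^{k'}=\int m_z^k\,d\sigma(z)$. The left-hand side is supported in $\conv(Wx)$, so the same is true of $m_z^k$ for $\sigma$-almost every $z$. For every $v$, there is a positive probability that $h=1$ and that the walk has no jump in $[0,v]$. So $z$ lies in the support of $m_z^k$, and the first claim follows.

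Let $f$ be convex. The function $\Psi(z):=\int f\,dm_z^k=\E f(hA_kz)$ is convex and $W$-invariant. Hence $\Psi(z)\le\Psi(x)$ for $z\in\conv(Wx)$. Integrating against $\sigma$ gives the second claim.
\end{proof}

\begin{remarks}
(1) The dilation factors are optimal in the following sense. Let $x\ne0$. By Lemma \ref{moments}, the number $a$ in (\ref{cond}) is the only scalar for which $\mu_{ax}^k$ and $\mu_x^{k'}$ have the same mean. Also, $m_x^{ck}\preceq m_{bx}^k$ is false for $0\le b<1$, because $x$ lies in the support of $m_x^{ck}$ but not in $\conv(W(bx))$.

(2) Even along rays, Theorem \ref{main} (1) cannot be strengthened to a Sonine formula. Take $W=S_3$ acting on $\R^3$, $x=(1,0,0)$, $k>0$, and $1<c<2$. We use standard facts about the Jack polynomials $P_\lambda$ with parameter $1/k$ \cite{bafnjp}, \cite[Ch.~VI]{macsfh}.

The function $J_k(z,\xi)$ is a sum of the products $P_\lambda(z)P_\lambda(\xi)$ with positive coefficients. The cubic part of $J_{ck}(x,\xi)$ is a positive multiple of the cubic part of $\prod_i(1-\xi_i)^{-ck}$. By the Cauchy identity, the coefficient of $P_{(1,1,1)}(\xi)$ in the latter is a positive multiple of $\binom c3$, which is negative. So (\ref{sonf}) would give $\int z_1z_2z_3\,d\sigma(z)<0$. This contradicts Proposition \ref{sonine}, since $z_1z_2z_3\ge0$ on $\conv(Wx)$.
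\end{remarks}

\section{Non-proportional multiplicities in type $B$}\label{typeb}

Let $R$ be of type $B_n$ with $n\ge2$. We write $k=(k_1,k_2)$, where $k_1$ is the value on the roots $\pm\varepsilon_i$ and $k_2$ is the value on the roots $\pm\varepsilon_i\pm\varepsilon_j$.

\begin{proposition}\label{counter}
If $0<k_2<k_1$, then
\[\int|y_1|\,dm^{(k_1,k_2)}_{\varepsilon_1}(y)>\int|y_1|\,dm^{(k_1,0)}_{\varepsilon_1}(y)\,.\]
Thus $k'\ge k$ does not imply $m_x^{k'}\preceq m_x^k$. Moreover, the pair $\bigl((k_1,0),(k_1,k_2)\bigr)$ has no Sonine formula at $\varepsilon_1$.
\end{proposition}

\begin{proof}
We compute the integral for all $k_1>0$ and $k_2\ge0$. Let $M_j(y):=\int z_1^j\,d\mu_y^k(z)$. By Theorem \ref{matrix} (1), this is a homogeneous polynomial of degree $j$ in $y$, and it is invariant under the stabilizer of $\varepsilon_1$. Taking homogeneous components in (\ref{euler}) with $\xi=\varepsilon_1$, we obtain
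\[jM_j(y)+\sum_{\alpha\in R_+}k_\alpha\bigl(M_j(y)-M_j(s_\alpha y)\bigr)=j\,y_1M_{j-1}(y)\,.\]
Set $a_j:=M_j(\varepsilon_1)$, $b_j:=M_j(\varepsilon_2)$, and $d:=(n-1)k_2$. We have $M_j(-\varepsilon_1)=(-1)^ja_j$ and $M_j(\pm\varepsilon_i)=b_j$ for $i\ge2$. In particular, $b_j=0$ for odd $j$. Evaluating the recursion at $\varepsilon_1$ and $\varepsilon_2$ gives
\begin{align*}
&(j+2k_1+2d)\,a_j=j\,a_{j-1}&&\mbox{for odd $j$}\,,\\
&ja_j+2d(a_j-b_j)=j\,a_{j-1}\,,\qquad jb_j+2k_2(b_j-a_j)=0&&\mbox{for even $j\ge2$}\,.
\end{align*}
For even $j\ge2$, it follows that
\[a_j+(n-1)b_j=a_{j-1}\,,\qquad a_j=\frac{j+2k_2}{j+2nk_2}\,a_{j-1}\,.\]
Let $(z)_i$ denote the rising factorial. For $i\ge1$, we conclude that
\[\int y_1^{2i}\,dm^k_{\varepsilon_1}=\frac{a_{2i-1}}{n}=\frac{(1/2)_i}{(k_1+d+1/2)_i}\cdot\frac1n\,\frac{(k_2+1)_{i-1}}{(nk_2+1)_{i-1}}\,.\]

These are the moments of a product of two independent variables. The first has the beta distribution with parameters $(1/2,\,k_1+d)$. The second has the beta distribution with parameters $(k_2,d)$ if $k_2>0$, and the Bernoulli distribution with mean $1/n$ if $k_2=0$. Since $y_1^2$ is bounded, it has the law of this product. Let $G(z):=\Gamma(z+1/2)/\Gamma(z+1)$. Taking the moment of order $1/2$, we find
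\[\int|y_1|\,dm^{(k_1,k_2)}_{\varepsilon_1}=\frac1{n\sqrt\pi}\,\frac{G(k_1+d)\,G(k_2)}{G(k_2+d)}\,.\]
So the ratio of the two integrals in the statement is
\[\frac{G(k_1+d)}{G(k_1)}\Big/\frac{G(k_2+d)}{G(k_2)}\,.\]
The trigamma function is strictly decreasing on $(0,\infty)$, so $\log G$ is strictly convex on $[0,\infty)$. Hence the ratio exceeds $1$ when $k_1>k_2>0$. The last assertion follows from Proposition \ref{sonine}.
\end{proof}

\begin{remark}
The integral computed above is continuous in $k_2$. So the same failure occurs with $(k_1,0)$ replaced by $(k_1,\epsilon)$, for all small $\epsilon>0$. The counterexamples of \cite{ravsfi} increase $k_1$ and keep $k_2$ fixed, whereas these increase $k_2$ and keep $k_1$ fixed.
\end{remark}

\section{Proof of Theorem \ref{matrix} (2)}\label{part2}

Let $(g_u)$ be a $k$-walk. For $v\ge0$, define
\[Z_v:=\int_0^\infty e^{-u}\,hg_{v+u}\,du\,.\]

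\begin{lemma}\label{stat}
For every $v\ge0$, the operator $Z_v$ has the law of $hA_k$.
\end{lemma}

\begin{proof}
Write $hg_{v+u}=(hg_v)(g_v^{-1}g_{v+u})$. The first factor is uniformly distributed on $W$. By (W1), the second factor is a $k$-walk independent of the first.
\end{proof}

For $c\ge1$, consider the probability measure
\[\rho_c:=\frac1c\,\delta_0+\Bigl(1-\frac1c\Bigr)\,\frac1c\,e^{-v/c}\,dv\qquad\mbox{on $[0,\infty)$}\,.\]

\begin{lemma}\label{average}
The operator $B:=\int Z_v\,d\rho_c(v)$ has the law of $hA_{ck}$.
\end{lemma}

\begin{proof}
We have $Z_v=\int_v^\infty e^{-(u-v)}hg_u\,du$. By Fubini's theorem, $B=\int_0^\infty\varphi(u)\,hg_u\,du$, where
\[\varphi(u)=\frac{e^{-u}}c+\Bigl(1-\frac1c\Bigr)\frac{e^{-u}}{c}\int_0^ue^{(1-1/c)v}\,dv=\frac1c\,e^{-u/c}\,.\]
Substituting $u=cs$, we obtain $B=h\int_0^\infty e^{-s}g_{cs}\,ds$. Now use (W2).
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{matrix} (2)}]
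Let $f$ be a convex function on $\End(\fa)$. For every realization of $h$ and of the walk, Jensen's inequality gives
\begin{equation}\label{jensen}
f(B)\le\int f(Z_v)\,d\rho_c(v)\,.
\end{equation}
We take expectations and apply Lemmas \ref{stat} and \ref{average}. The result is $\E f(hA_{ck})\le\E f(hA_k)$.

In the same way, $f(hA_k)\le\int_0^\infty e^{-u}f(hg_u)\,du$. Each $hg_u$ is uniformly distributed on $W$, so $\E f(hA_k)\le\E f(h)$.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{bessel}}]
The weak inequalities are Theorem \ref{main} applied to the function $y\mapsto e^{\langle y,\xi\rangle}$. Suppose that $J_{ck}(x,\xi)=J_k(x,\xi)$. Then (\ref{jensen}) is almost surely an equality for $f(A)=e^{\langle Ax,\xi\rangle}$.

The exponential function is strictly convex, $\rho_c$ has full support, and $v\mapsto Z_v$ is continuous. Hence $\langle Z_vx,\xi\rangle$ is almost surely constant in $v$. The right derivative of $Z_v$ is $Z_v-hg_v$, so $\langle hg_vx,\xi\rangle$ is almost surely constant as well.

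Let $w\in W$, and let $\alpha\in R_+$ satisfy $k_\alpha>0$. With positive probability, $h=w$ and the first jump of the walk is $s_\alpha$. Therefore $\langle ws_\alpha x,\xi\rangle=\langle wx,\xi\rangle$, which means that
\[\langle\alpha,x\rangle\,\langle w\alpha,\xi\rangle=0\,.\]
By irreducibility, the roots with $k_\alpha>0$ span $\fa$, so we can choose $\alpha$ with $\langle\alpha,x\rangle\ne0$. The orbit $W\alpha$ also spans $\fa$, so we can then choose $w$ with $\langle w\alpha,\xi\rangle\ne0$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{matrix} (3)}\label{part3}

The idea is to split the folds into two independent families and to average over one of them.

\begin{lemma}\label{product}
Let $(g_u)$ and $(g'_u)$ be independent walks with multiplicities $p$ and $l$. Then $(g_ug'_u)$ is a $(p+l)$-walk.
\end{lemma}

\begin{proof}
Suppose that the pair of walks is at $(w,w')$. A jump of the second walk by $s_\beta$ replaces $ww'$ with $ww's_\beta$, and it occurs at rate $l_\beta$. A jump of the first walk by $s_\alpha$ replaces $ww'$ with $ws_\alpha w'=ww's_\beta$, where $\beta=\pm(w')^{-1}\alpha\in R_+$. It occurs at rate $p_\alpha=p_\beta$. The map $\alpha\mapsto\beta$ is a bijection of $R_+$. So the product jumps from $ww'$ to $ww's_\beta$ at total rate $p_\beta+l_\beta$, regardless of the factorization of $ww'$.
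\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{matrix} (3)}]
Let $p:=k/a$ and $l:=k'-p$. Condition (\ref{cond}) says precisely that $l\ge0$. Since $n+2\gamma_{k'}=(n+2\gamma_k)/a$, we have
\[1+\frac{2\gamma_l}{n}=\frac{n+2\gamma_{k'}-2\gamma_k/a}{n}=\frac1a\,.\]
Take independent walks $(g_u)$ and $(g'_u)$ with multiplicities $p$ and $l$. By Lemma \ref{product}, the operator
\[C:=\int_0^\infty e^{-u}g_ug'_u\,du\]
has the law of $A_{k'}$. We condition on the first walk, and apply Lemma \ref{moments} to the second:
\[\E\bigl[\,C\mid(g_u)_{u\ge0}\bigr]=\int_0^\infty e^{-(1+2\gamma_l/n)u}\,g_u\,du=a\int_0^\infty e^{-s}g_{as}\,ds\,.\]
By (W2), the process $(g_{as})_{s\ge0}$ is a walk with multiplicity $ap=k$. So the right-hand side has the law of $aA_k$. Jensen's inequality now gives $aA_k\preceq A_{k'}$.
\end{proof}

\end{document}
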